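# A short proof of the central limit theorem for infinitesimal gradient boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry and Duchamps proved a functional central limit theorem for infinitesimal gradient boosting under an integrability condition $\gamma_{\max}>1$. Their convergence takes place in an enlargement of the natural reproducing kernel Hilbert space $H$. We give a short proof based on one second-moment bound for a single cell and the central limit theorem in Hilbert space. It shows that no enlargement of $H$ is needed. With a change of weight, it also gives their theorem for $\gamma_{\max}>1/2$. This covers the case of uniform splits that they left open.

## 1. Setting and results

### The model

Let $(X_j,Y_j)_{j\ge1}$ be i.i.d. with law $P$ on $[0,1]^p\times\mathcal Y$, and let $P_n$ be the empirical measure. For $A\subset[0,1]^p$, write $P(A)=P(A\times\mathcal Y)$ and $P[f\mid A]=P[f1_A]/P(A)$, and likewise for $P_n$. A ratio with zero denominator is $0$.

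Let $\ell$ be a measurable loss and $r(t,y)=-\partial_t\ell(t,y)$ its residual. For any function $u(t,y)$ and any predictor $F$, put $u_F(x,y)=u(F(x),y)$. We assume throughout that

$$
r(\cdot,y)\in C^1(\mathbb R),\qquad |\partial_t r|\le L,\qquad \mathbb E[r(0,Y)^2\mid X]\le\sigma^2\ \text{ a.s.}\tag{A}
$$

These conditions follow from the hypotheses of [1].

Fix integers $d,K\ge1$ and reals $\beta\ge0$, $\alpha>0$. A *random split* of a box picks a coordinate uniformly and cuts it at a relative position with law $\mathrm{Beta}(\alpha,\alpha)$. The *softmax tree* at a bounded measurable $F$ splits $[0,1]^p$ recursively to depth $d$. At each inner node it draws $K$ independent random splits. A candidate with children $A',A''$ receives the score

$$
\Delta=P_n(A')\,P_n[r_F\mid A']^2+P_n(A'')\,P_n[r_F\mid A'']^2,
$$

and is chosen with probability proportional to $e^{\beta\Delta}$.

The boosting operator $\mathcal T_n(F)(x)$ is the expectation, given the sample, of $P_n[r_F\mid A]$, where $A$ is the leaf containing $x$. Replacing $P_n$ by $P$ everywhere defines $\mathcal T$.

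Let $Q_0$ be the law of the tree when $K=1$. Let $H$ be the reproducing kernel Hilbert space (RKHS) with kernel

$$
k(x,x')=Q_0(x\text{ and }x'\text{ lie in the same leaf}).
$$

Put $\omega(A)=1/P(A)$ if $P(A)>0$ and $\omega(A)=1$ otherwise, and set

$$
\gamma_{\max}=\sup\Big\{\gamma\ge0:\ \mathbb E_{Q_0}\max_{A\text{ leaf}}\omega(A)^\gamma<\infty\Big\}.
$$

The boosting flows solve $\dot F^n_t=\mathcal T_n(F^n_t)$ and $\dot F_t=\mathcal T(F_t)$ in $H$. They start from constant functions satisfying

$$
F_0^n=P_n[f_0(y)]+o_{\mathbb P}(n^{-1/2}),\qquad F_0=P[f_0(y)],\qquad P[f_0^2]<\infty.\tag{I}
$$

Condition (I) concerns only the flows. For statements about the operators alone, take $F_0^n=f_0=0$.

### The known theorem

Call an RKHS $\widetilde H$ *admissible* if its kernel is bounded and continuous, $H$ is a dense subspace of $\widetilde H$, and $\|\cdot\|_{\widetilde H}\le\|\cdot\|_H$ on $H$.

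Let $C_b^0(H,\widetilde H)$ be the space of continuous maps that are bounded on balls, with uniform convergence on balls. Give $C^1([0,\infty),\widetilde H)$ the topology of locally uniform convergence of functions and derivatives. Consider two statements.

**(i)** $W_n:=\sqrt n(\mathcal T_n-\mathcal T)$ converges in law in $C_b^0(H,\widetilde H)$ to a tight centered Gaussian element $\mathscr W$.

**(ii)** Under (I), $\sqrt n(F^n_t-F_t)_{t\ge0}$ converges in law in $C^1([0,\infty),\widetilde H)$ to a centered Gaussian process $\mathscr F$. This process is the unique solution of

$$
\dot{\mathscr F}_t=(\mathrm d_{F_t}\mathcal T)(\mathscr F_t)+\mathscr W(F_t)
$$

started from a constant function $\mathscr F_0\sim N(0,\operatorname{Var}f_0(Y))$ that is jointly Gaussian with $\mathscr W$. Here $\mathrm d_F\mathcal T$ is the Fréchet derivative, extended continuously to $\widetilde H$.

Dombry and Duchamps introduced the model in [2] and proved its law of large numbers in [3]. The RKHS framework is due to Dagdoug, Dombry and Duchamps [4]. The main theorem of [1], Theorem 4.8, states:

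> If $\gamma_{\max}>1$, then (i) and (ii) hold for some admissible $\widetilde H$.

I know of no proof other than the one in [1]. The central limit theorems in [5, 6] concern different, regularized boosting algorithms.

### What is new

The main contribution is a short proof of the following stronger form of that theorem.

**Theorem 1.** *If $\gamma_{\max}>1$, then $H$ is admissible, and (i) and (ii) hold with $\widetilde H=H$.*

Convergence in every other admissible space follows by continuous embedding. The proof also yields an extension.

**Theorem 2.** *If $\gamma_{\max}>1/2$, then (i) and (ii) hold for some admissible $\widetilde H$.*

For statement (i), neither strict inequality can be replaced by a weak one (Section 6).

The proof in [1] bounds the empirical process uniformly over all cells. This gives an error of order $1/(\sqrt n\,P(A))$ for the mean residual in a cell $A$, which need not be square integrable over the random cell. That is why [1] needs a larger space and an $n$-dependent truncation of small cells. It also uses Donsker and VC theory, Skorokhod representations in nonseparable spaces, term-by-term expansions of the softmax weights, and a strong law proved with a backward martingale.

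We use none of these. We treat one cell at a time and condition on the number of observations in it. This gives the order $1/\sqrt{nP(A)}$, which is square integrable. The cell statistics therefore satisfy a central limit theorem in an $L^2$ space, and $\mathcal T_n$ is the integral of a fixed smooth function of them.

Several ingredients are borrowed. The representation in Section 2 comes from [1, 2] and is rederived here. Bounding a Lipschitz function of a kernel ball by contraction is standard [7]. Making a nonlinearity linear by polynomial approximation and tensor powers is familiar from kernel learning [8]. Section 5 is the classical Grönwall linearization, also used in [1].

### Textbook tools

**(T1) Hilbert space CLT** [9, Theorem 10.5]. If $\eta_j$ are i.i.d., centered and square integrable in a separable Hilbert space, then $n^{-1/2}\sum_{j\le n}\eta_j$ converges in law to a centered Gaussian element.

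**(T2) Symmetrization and contraction** [9, Lemma 6.3 and Theorem 4.12]. Let $\varepsilon_j$ be independent uniform signs, independent of the i.i.d. variables $Z_j$. For a countable class of integrable functions $f$,

$$
\mathbb E\sup_f\Big|\sum_{j\le N}\big(f(Z_j)-\mathbb Ef(Z_j)\big)\Big|^2\le4\,\mathbb E\sup_f\Big|\sum_{j\le N}\varepsilon_jf(Z_j)\Big|^2.
$$

If $\varphi_j$ is $\lambda_j$-Lipschitz on $[-R,R]$, $\varphi_j(0)=0$, and $T\subset[-R,R]^N$, then

$$
\mathbb E\sup_{t\in T}\Big|\sum_{j\le N}\varepsilon_j\varphi_j(t_j)\Big|^2\le4\,\mathbb E\sup_{t\in T}\Big|\sum_{j\le N}\varepsilon_j\lambda_jt_j\Big|^2.
$$

**(T3) Approximation.** Let $V_n,V_n^m$ be random elements of a separable Banach space. Suppose that, for each $m$, $V_n^m$ converges in law to a centered Gaussian $\Gamma^m$. Suppose also that $\delta_m=\limsup_n\mathbb E\|V_n-V_n^m\|\to0$. Then $V_n$ converges in law to a centered Gaussian.

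Indeed, the bounded-Lipschitz distance between laws is complete and metrizes weak convergence [10, §§11.3–11.5]. In this distance, $\limsup_n\operatorname{dist}(V_n,\Gamma^m)\le\delta_m$. So the laws of $V_n$ form a Cauchy sequence, whose limit is also the limit of the laws of $\Gamma^m$. A weak limit of centered Gaussian laws is centered Gaussian, as one sees by applying linear functionals.

## 2. The operator as a smooth function of cell statistics

Let $\theta$ consist of $K$ candidate splits for each inner node, together with a leaf label $v\in\{0,1\}^d$. Let $\mu$ be the finite measure obtained by drawing all candidates independently and using counting measure for $v$.

Grow a tree using the first candidate at every node. Let $A_0(\theta)$ be its leaf $v$. Let $A_1(\theta),\dots,A_q(\theta)$ list, in a fixed order, the two children that each candidate would create at each inner node of this tree. Define

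$$
s_n(\theta,F)=\big(P_n[r_F\mid A_i],\,P_n(A_i)\big)_{0\le i\le q},\qquad
Jf(x)=\int f(\theta)1_{A_0(\theta)}(x)\,\mu(d\theta).
$$

Define $s$ in the same way as $s_n$, with $P$ in place of $P_n$.

The candidates at a node are exchangeable. Hence averaging over the chosen split is the same as using the first candidate with weight $Ke^{\beta\Delta^1}/\sum_{l\le K}e^{\beta\Delta^l}$, where $\Delta^l$ is the score of candidate $l$. Applying this at each node in turn gives

$$
\mathcal T_n(F)=J\big[g(s_n(\cdot,F))\big],\qquad \mathcal T(F)=J\big[g(s(\cdot,F))\big],\tag{1}
$$

where

$$
g\big((m_i,\pi_i)_{0\le i\le q}\big)=m_0\prod_{\text{inner nodes}}\frac{Ke^{\beta\Delta^1}}{\sum_{l\le K}e^{\beta\Delta^l}}
$$

and each score is a sum of two terms $\pi_im_i^2$.

Put $w(\theta)=\sum_{i=0}^q\omega(A_i(\theta))$. Besides (1), we need only three facts about the trees.

- **(F1)** $g$ is smooth on $\mathbb R^{2q+2}$, and $|g(z)|\le C|z|$.
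- **(F2)** $H$ is separable, contains the constants, and has a bounded continuous kernel. The map $J:L^2(\mu)\to H$ is bounded.
- **(F3)** $\int w\,d\mu<\infty$.

Fact (F1) holds because each factor in the product is smooth and lies in $(0,K]$.

For (F2), recall that the RKHS of a kernel $\langle\phi_x,\phi_{x'}\rangle$ consists of the functions $x\mapsto\langle f,\phi_x\rangle$, each normed by the least possible $\|f\|$ [11, Theorem 4.21]. Here $\phi_x=1_{A_0}(x)\in L^2(\mu)$. Thus $J$ is a contraction from the separable space $L^2(\mu)$ onto $H$, and $J1=1$. Almost surely no cut passes through a given point $x$, so $1_{A_0}$ is constant near $x$. By dominated convergence, $k$ is continuous. Clearly $0\le k\le1$.

For (F3), fix $i$ and $v$. The candidates are i.i.d., so $A_i$ has the law of the cell at a fixed node of a $Q_0$-tree. A cell of positive probability contains a leaf of positive probability, whose weight $\omega$ is at least as large. Null cells have the smallest possible weight, $1$. Therefore

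$$
\int w^\gamma\,d\mu<\infty\qquad\text{for }0\le\gamma<\gamma_{\max}.\tag{2}
$$

This gives (F3) when $\gamma_{\max}>1$.

Write $k_x=k(x,\cdot)$ and $\kappa=\sup_x\|k_x\|_H$, so that $\|F\|_\infty\le\kappa\|F\|_H$. The next lemma does not use (F3).

**Lemma 3.** *The maps $\mathcal T,\mathcal T_n:H\to H$ are $C^1$, have at most linear growth, and have derivatives bounded on balls.*

*Proof.* The map $F\mapsto P[r_F\mid A]$ has gradient $P[\partial_tr(F(x),y)k_x\mid A]$. This gradient has norm at most $L\kappa$ and is continuous in $F$ by dominated convergence. Also

$$
|P[r_F\mid A]|\le\sigma+L\kappa\|F\|_H.\tag{3}
$$

By (F1), $\psi_\theta(F)=g(s(\theta,F))$ is therefore $C^1$. Uniformly in $\theta$, it has linear growth and its gradient is bounded on balls. By dominated convergence, $F\mapsto\nabla\psi_\cdot(F)$ is continuous into $L^2(\mu;H)$. Integrating the gradient along segments shows that $F\mapsto\psi_\cdot(F)$ is $C^1$ into $L^2(\mu)$. Now apply $J$.

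For $\mathcal T_n$, replace $P$ by $P_n$ and $\sigma$ by $\max_{j\le n}|r(0,Y_j)|$. ∎

The flows thus exist uniquely for all time. The empirical flow is measurable in the sample, being the limit of its Euler approximations.

## 3. A central limit theorem for the cell statistics

Fix $M>0$ and put $R=\kappa M$. Give the ball $B=\{F:\|F\|_H\le M\}$ its weak topology, which is compact and metrizable. Write $\|\cdot\|_B$ for the supremum norm over $B$. Constants $C$ may depend on $M$ and the model, but not on $n$, the cell, or the function $u$ below.

Weak convergence in $B$ implies bounded pointwise convergence. Hence $s_n(\theta,\cdot)$ and $s(\theta,\cdot)$ are continuous on $B$. They are jointly measurable in the sample and $\theta$, and bounded in $\theta$ for each sample. So $S_n=\sqrt n(s_n-s)$ is a random element of the separable Banach space

$$
E=L^2\big(\mu;\,C(B;\mathbb R^{2q+2})\big).
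$$

For a cell $A$ and a measurable function $u(t,y)$, define

$$
G_n^u(A,F)=\frac1{\sqrt n\,P(A)}\sum_{j\le n:\,X_j\in A}\big(u_F(X_j,Y_j)-P[u_F\mid A]\big).
$$

The following bound is the only maximal inequality we need.

**Lemma 4.** *Suppose $u(\cdot,y)$ is $\Lambda(y)$-Lipschitz on $[-R,R]$, with $u(0,\cdot),\Lambda\in L^2(P)$. Let $P(A)>0$ and $N=nP_n(A)$. Then*

$$
\mathbb E\big[\|G_n^u(A,\cdot)\|_B^2\,\big|\,N\big]\le\frac{CN}{nP(A)^2}\,P\big[u(0,y)^2+\Lambda(y)^2\,\big|\,A\big].
$$

*Proof.* Given $N$, the observations in $A$ are $N$ independent draws from $P(\cdot\mid A)$. Relabel them $1,\dots,N$ and work conditionally on $N$.

The part $u(0,y)$ does not depend on $F$, and its centered sum has variance at most $NP[u(0,y)^2\mid A]$. We may therefore assume $u(0,\cdot)=0$. By continuity, suprema over $B$ can be taken over a countable dense set. By (T2), the expected squared supremum of the centered sum is at most

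$$
16\,\mathbb E\sup_{F\in B}\Big|\sum_{j\le N}\varepsilon_j\Lambda(Y_j)F(X_j)\Big|^2
=16M^2\,\mathbb E\Big\|\sum_{j\le N}\varepsilon_j\Lambda(Y_j)k_{X_j}\Big\|_H^2
\le16R^2N\,P[\Lambda^2\mid A].
$$

Divide by $nP(A)^2$. ∎

**Proposition 5.** *The pair $V_n=\big(\sqrt n(P_n-P)f_0,\ S_n\big)$ converges in law in $\mathbb R\times E$ to a centered Gaussian element.*

*Proof.* Let $V_n^u$ be obtained from $V_n$ by replacing each coordinate $\sqrt n(P_n[r_F\mid A_i]-P[r_F\mid A_i])$ with $G_n^u(A_i,F)$. The other coordinates are unchanged. A cell with $P(A)=0$ almost surely contains no observation, so by Fubini such cells contribute nothing below.

*Step 1: remove the random denominators.* Fix $A$ with $P(A)>0$. Put $N=nP_n(A)$, $\lambda=nP(A)$, and

$$
U(F)=\sqrt n\big(P_n[r_F\mid A]-P[r_F\mid A]\big).
$$

We have the exact identity $G_n^r(A,\cdot)=(N/\lambda)U$, also when $N=0$. Using Lemma 4 when $N\ge1$ and (3) when $N=0$, we get

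$$
\mathbb E\big[\|U\|_B^2\mid N\big]\le\frac{Cn}{N+1}.
$$

Multiplying by $(1-N/\lambda)^2$ and taking expectations gives

$$
\mathbb E\|U-G_n^r(A,\cdot)\|_B^2\le\frac C{P(A)}\,\mathbb E\Big[\frac{(N-\lambda)^2}{\lambda}\cdot\frac1{N+1}\Big].
$$

The last expectation is at most $1$, since $\operatorname{Var}N\le\lambda$. It tends to $0$ by Cauchy–Schwarz, since $\mathbb E(N-\lambda)^4\le3\lambda^2+\lambda$ and $1/(N+1)\to0$ in $L^2$. Take $A=A_i(\theta)$, sum over $i$ and integrate. By (F3) and dominated convergence,

$$
\mathbb E\|V_n-V_n^r\|^2\longrightarrow0.\tag{4}
$$

*Step 2: polynomial residuals.* Suppose $u(t,y)=\sum_{l=0}^Dc_l(y)t^l$, where $c_0=r(0,\cdot)$ and the other coefficients are bounded and measurable. In the separable Hilbert space $\mathcal K=\bigoplus_{l=0}^DH^{\otimes l}$, set

$$
a(x,y)=\big(c_l(y)k_x^{\otimes l}\big)_l,\qquad e(F)=\big(F^{\otimes l}\big)_l.
$$

Then $u_F=\langle a,e(F)\rangle$. The map $h\mapsto\langle h,e(\cdot)\rangle$ is bounded and linear from $\mathcal K$ to $C(B)$. Indeed, $e$ is bounded on $B$, and weak continuity in $F$ is clear for elementary tensors $h$, whose span is dense.

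Consequently $V_n^u$ is the image of $n^{-1/2}\sum_{j\le n}\eta(X_j,Y_j)$ under a fixed bounded linear map, where

$$
\eta(x,y)=\bigg(f_0(y)-Pf_0,\ \ \theta\mapsto\Big(\frac{1_{A_i}(x)}{P(A_i)}\big(a(x,y)-P[a\mid A_i]\big),\ 1_{A_i}(x)-P(A_i)\Big)_i\bigg).
$$

By (A), $P[\|a\|^2\mid A]$ is bounded uniformly in $A$. Hence, in the Hilbert space $\mathbb R\times L^2(\mu;(\mathcal K\times\mathbb R)^{q+1})$,

$$
\mathbb E\|\eta(X,Y)\|^2\le Pf_0^2+C_u\int w\,d\mu<\infty.
$$

Since $\eta(X,Y)$ is centered, (T1) shows that $V_n^u$ has a centered Gaussian limit.

*Step 3: approximate.* Let $b_m(\cdot,y)$ be the $m$-th Bernstein polynomial of $\partial_tr(\cdot,y)$ on $[-R,R]$. Its coefficients are fixed linear combinations of finitely many values of $\partial_tr(\cdot,y)$, so they are bounded and measurable. Thus Step 2 applies to

$$
u^m(t,y)=r(0,y)+\int_0^tb_m(t',y)\,dt'.
$$

The difference $r-u^m$ vanishes at $t=0$ and has Lipschitz constant

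$$
\Lambda_m(y)=\sup_{|t|\le R}|\partial_tr(t,y)-b_m(t,y)|\le2L.
$$

By Bernstein's approximation theorem, $\Lambda_m(y)\to0$ for every $y$. Since $G_n^u$ is linear in $u$ and $\mathbb EN=nP(A)$, Lemma 4 gives

$$
\sup_n\mathbb E\|V_n^r-V_n^{u^m}\|^2\le C\int w\sum_iP[\Lambda_m^2\mid A_i]\,d\mu.
$$

The right side tends to $0$ by (F3) and dominated convergence. Together with (4), this verifies the hypotheses of (T3). ∎

## 4. Proof of Theorem 1(i)

By (3), the values $s(\theta,F)$ with $F\in B$ lie in a bounded set. For $z$ in that set and every $h$,

$$
|g(z+h)-g(z)-\nabla g(z)\cdot h|\le C\min(|h|,|h|^2).\tag{5}
$$

This follows from Taylor's formula when $|h|\le1$, and from the linear growth of $g$ when $|h|\ge1$.

For $S\in E$, define

$$
(\mathcal DS)(F)=J\big[\nabla g(s(\cdot,F))\cdot S(\cdot,F)\big].
$$

By dominated convergence, $\mathcal DS$ and the restrictions of $\mathcal T_n,\mathcal T$ to $B$ belong to $C(B;H)$. The linear map $\mathcal D:E\to C(B;H)$ is bounded. Applying (1) and (5) with $h=S_n/\sqrt n$ gives

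$$
\|W_n-\mathcal DS_n\|_B\le C\rho_n(S_n),\qquad
\rho_n(S)=\Big\|\min\big(\|S(\theta)\|_B,\ n^{-1/2}\|S(\theta)\|_B^2\big)\Big\|_{L^2(\mu)}.
$$

The functions $\rho_n$ are $2$-Lipschitz on $E$ and tend to $0$ pointwise by dominated convergence. They therefore tend to $0$ uniformly on compact sets. By Proposition 5, $(S_n)$ is tight, so $\rho_n(S_n)\to0$ in probability. Proposition 5 and (I) now show that

$$
\big(\sqrt n(F_0^n-F_0),\ W_n\big)\tag{6}
$$

converges in law in $\mathbb R\times C(B;H)$ to a centered Gaussian element.

It remains to treat all the balls $B=B_M$, $M\in\mathbb N$, together. Let $\mathcal C$ be the subspace of $C_b^0(H,H)$ consisting of maps whose restriction to each $B_M$ lies in $C(B_M;H)$. Restriction identifies $\mathcal C$ with a closed subspace of $\prod_MC(B_M;H)$, so $\mathcal C$ is Polish.

The pairs (6) are tight in $\mathbb R\times\mathcal C$ because each coordinate is tight. Any subsequential limit law is determined by its restrictions to balls. Hence (6) converges in law in $\mathbb R\times\mathcal C$ to a pair $(\mathscr F_0,\mathscr W)$.

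This limit is tight because the space is Polish. It is centered Gaussian because each continuous linear functional depends only on the restriction to one ball. Also $\mathscr F_0\sim N(0,\operatorname{Var}f_0(Y))$ by (I). This proves (i), jointly with the initial condition. ∎

## 5. Proof of Theorem 1(ii)

Fix $\tau>0$ and choose $M\ge1+\sup_{t\le\tau}\|F_t\|_H$. Put

$$
D_n(t)=\sqrt n(F_t^n-F_t),\qquad \tau_n=\tau\wedge\inf\{t:\|F_t^n-F_t\|_H\ge1\}.
$$

Subtracting the two flow equations gives

$$
\dot D_n(t)=\mathcal A_n(t)D_n(t)+W_n(F_t^n),\qquad
\mathcal A_n(t)=\int_0^1\mathrm d_{F_t+b(F_t^n-F_t)}\mathcal T\,db.\tag{7}
$$

Before time $\tau_n$ both flows lie in $B$, so $\|\mathcal A_n(t)\|\le C$ by Lemma 3. Grönwall's inequality and the tightness of (6) give

$$
\sup_{t\le\tau_n}\|D_n(t)\|_H\le e^{C\tau}\big(\|D_n(0)\|_H+\tau\|W_n\|_B\big)=O_{\mathbb P}(1).
$$

With probability tending to one this bound is less than $\sqrt n$, and then $\tau_n=\tau$. Thus, uniformly on $[0,\tau]$, we have $D_n=O_{\mathbb P}(1)$ and $F_t^n-F_t=o_{\mathbb P}(1)$. Two estimates follow, again uniformly on $[0,\tau]$.

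- $\mathcal A_n(t)-\mathrm d_{F_t}\mathcal T=o_{\mathbb P}(1)$. Indeed, $\mathrm d\mathcal T$ is continuous and $\{F_t:t\le\tau\}$ is compact.
- $W_n(F_t^n)-W_n(F_t)=o_{\mathbb P}(1)$. Indeed, $(W_n)$ is tight in $C(B;H)$, whose compact subsets are uniformly equicontinuous. Here we metrize the weak topology of $B$ by a metric smaller than the norm distance.

Equation (7) therefore becomes

$$
\dot D_n(t)=(\mathrm d_{F_t}\mathcal T)D_n(t)+W_n(F_t)+o_{\mathbb P}(1).\tag{8}
$$

For $(c,W)\in\mathbb R\times\mathcal C$, let $\mathcal S(c,W)$ be the unique solution of the linear equation

$$
\dot h(t)=(\mathrm d_{F_t}\mathcal T)h(t)+W(F_t),\qquad h(0)=c.
$$

By Grönwall's inequality, the $C^1([0,\tau],H)$ norm of a solution of this equation, with any continuous forcing term, is at most a constant times the sum of $|c|$ and the supremum norm of that term. So $\mathcal S$ is linear and continuous, and (8) gives

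$$
D_n-\mathcal S(D_n(0),W_n)\longrightarrow0\quad\text{in probability in }C^1([0,\tau],H).
$$

Since $\tau$ is arbitrary, both assertions hold in $C^1([0,\infty),H)$. By the convergence of (6), $D_n$ converges in law to $\mathscr F=\mathcal S(\mathscr F_0,\mathscr W)$. This process is centered Gaussian because $\mathcal S$ is linear and continuous. Theorem 1 is proved. ∎

## 6. Extension and sharpness

This section is not needed for the theorem of [1].

**Proof of Theorem 2.** We use a weighted kernel of the kind considered in [1, 4]. If $\gamma_{\max}>1/2$, then $\int w^{1/2}d\mu<\infty$ by (2). Set

$$
\tilde\mu=w^{-1/2}\mu,\qquad \tilde\phi_x=w^{1/2}1_{A_0}(x)\in L^2(\tilde\mu).
$$

Let $\widetilde H$ be the RKHS with kernel

$$
\langle\tilde\phi_x,\tilde\phi_{x'}\rangle_{L^2(\tilde\mu)}=\int w^{1/2}\,1_{A_0}(x)1_{A_0}(x')\,d\mu.
$$

This kernel is bounded, and it is continuous by dominated convergence as in Section 2.

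Since $\langle f,\tilde\phi_x\rangle_{L^2(\tilde\mu)}=Jf(x)$, the same operator $J$ is a contraction from $L^2(\tilde\mu)$ onto $\widetilde H$. Since $w\ge1$, the inclusion $L^2(\mu)\subset L^2(\tilde\mu)$ is a contraction. Its range is dense because it contains the bounded functions. Hence $\widetilde H$ is admissible. Finally, $\int w\,d\tilde\mu=\int w^{1/2}d\mu<\infty$.

Thus (1) and (F1)–(F3) hold with $(\tilde\mu,\widetilde H)$ in place of $(\mu,H)$, with the same $J$, $g$ and cells. Lemma 3 and Sections 3–5 used nothing else about these objects, so their conclusions hold on $\widetilde H$.

Restricting the operators to $H$ gives (i), since bounded subsets of $H$ are bounded in $\widetilde H$. The flows in $H$ and $\widetilde H$ coincide by uniqueness, and the derivative of $\mathcal T$ on $\widetilde H$ extends its derivative on $H$. This gives (ii). ∎

**Uniform splits.** Under $Q_0$, the volume of a given leaf is a product of $d$ independent $\mathrm{Beta}(\alpha,\alpha)$ variables. So $\gamma_{\max}\ge\alpha$ whenever $X$ has a density bounded away from zero, as noted in [1]. For such $X$, Theorem 2 covers every $\alpha>1/2$ and every $\beta$. This includes uniform splits, $\alpha=1$, left open in [1, Remark 4.12]. That remark indicates a result for $\alpha>1/2$ only when $\beta=0$, with an unbounded kernel.

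**Both thresholds are sharp for (i).** Take $p=d=K=1$, $X$ uniform, $Y\equiv1$ and $\ell(t,y)=\frac12(t-y)^2$. Then $\gamma_{\max}=\alpha$.

At $F=0$ all residuals equal $1$. So the value at $x$ of $h_n=\mathcal T(0)-\mathcal T_n(0)$ is the probability, given the sample, that the leaf of $x$ is empty. Let $\xi_n=\min_{j\le n}X_j$. Then

$$
h_n(0)=\mathrm{Beta}(\alpha,\alpha)\big([0,\xi_n]\big),\qquad h_n(\xi_n)=0,
$$

and $n\xi_n$ converges in law to a standard exponential variable $\xi$.

- If $\alpha=1/2$, then $\sqrt n\,h_n(0)=\frac2\pi\sqrt n\arcsin\sqrt{\xi_n}$ converges in law to $\frac2\pi\sqrt\xi$. This is not Gaussian, so (i) fails in every RKHS.
- If $\alpha=1$, then $k(x,x')=1-|x-x'|$, and $\xi_n=h_n(0)-h_n(\xi_n)\le\|h_n\|_H\sqrt{2\xi_n}$. Thus $\|\sqrt n\,h_n\|_H^2\ge n\xi_n/2$, which does not tend to $0$ in probability. However, for each $x\in(0,1)$, almost surely $h_n(x)=0$ for all large $n$. Any limit in law of $\sqrt n\,h_n$ in $H$ would therefore be $0$. So (i) fails with $\widetilde H=H$.
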